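\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\BM}{\mathbb{B}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\CH}{\mathbb{C}\mathbf{H}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Rigidity at infinity by the Schwarz lemma]{Rigidity at infinity for complex hyperbolic space by the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without spinors, that a complete K\"ahler manifold of complex dimension $m\geq 2$ which is strongly asymptotic to $\CH^m$ and satisfies $\Scal\geq -4m(m+1)$ is $\CH^m$ itself. Under topological assumptions, this is due to Herzlich for odd $m$ and to Boualem and Herzlich for even $m$. The proof needs no such assumption and works for every order of decay greater than $2m$.
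\end{abstract}

\maketitle

\section*{Introduction.}

{\flushleft\it Motivations}. -- The scalar curvature rigidity of real hyperbolic space \cite{AD,MinOo} was carried over to K\"ahler geometry by M.~Herzlich \cite{H} for spin manifolds of odd complex dimension. H.~Boualem and M.~Herzlich \cite{BH} treated even dimensions, when the manifold is a ball or, more generally, when its K\"ahler class defines a suitable $\mathrm{Spin}^c$--structure. M.~Listing \cite{L1,L2} later gave almost Hermitian versions, and D.~Maerten and V.~Minerbe \cite{MM} found another proof by way of a positive mass theorem. In all these works one solves a Dirac equation to produce K\"ahlerian Killing spinors, and then reads off the curvature from them. This note replaces that method by the maximum principle and one application of Stokes' formula.

\medskip

{\flushleft\it Notations}. -- Throughout, $(M,g,J)$ is a complete connected K\"ahler manifold of complex dimension $m\geq 2$, with K\"ahler form $\omega$, Ricci form $\rho$ and Laplacian $\Delta=\operatorname{tr}_g\nabla d$. The model $\CH^m$ is the unit ball $\BM\subset\CM^m$ with its K\"ahler structure $(g_0,J_0,\omega_0)$ of holomorphic sectional curvature $-4$. Its Ricci form is $-2(m+1)\omega_0$, and $r$ is the $g_0$-distance to the origin.

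We call $M$ {\sl asymptotic to $\CH^m$ at order $\tau$} if the complement of a compact subset of $M$ is identified with the exterior of a ball in $\CH^m$, with $r\to\infty$ at the infinity of $M$, in such a way that
\[
|g-g_0|+|\nabla^{g_0}g|+|J-J_0|=O(e^{-\tau r}).
\]
Manifolds which are {\sl strongly asymptotic} to $\CH^m$ in the sense of \cite{BH} satisfy this for some $\tau>2m+2$. The following statement therefore contains both the Theorem of \cite{BH} and its technical version.

\smallskip

{\flushleft\bf Theorem}. {\sl Suppose that $(M,g,J)$ is asymptotic to $\CH^m$ at an order $\tau>2m+1$ and that $\Scal_g\geq -4m(m+1)$. Then there is a biholomorphic isometry from $M$ onto $\CH^m$.}

\medskip

We construct the isometry directly. The harmonic functions asymptotic to the coordinates of the ball turn out to be holomorphic, and they define a map $w:M\to\BM$ such that $\omega'=w^*\omega_0$ is very close to $\omega$ at infinity. The Schwarz lemma for volume forms gives $(\omega')^m\leq\omega^m$. By the inequality of arithmetic and geometric means, the form
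\[
\omega'\wedge\omega^{m-1}-(\omega')^m
\]
is then nonnegative. But it is exact, and Stokes' formula shows that its integral is zero. The case of equality gives $\omega'=\omega$.

Neither the parity of $m$ nor the topology of $M$ plays any role, and the upper bound on scalar curvature assumed in \cite{BH} is not needed. A few more lines also lower the order of decay.

\smallskip

{\flushleft\bf Theorem} (sharp version). {\sl The same conclusion holds for every $\tau>2m$.}

\medskip

{\flushleft\it Remarks}. 1.-- The order $\tau>2m+1$ was reached in \cite{MM} for spin manifolds, with a further topological assumption when $m$ is even. The appendix of that paper constructs non-trivial $U(m)$-invariant examples satisfying the scalar curvature bound, with decay $O(e^{-2mr})$, and observes that this rate is optimal among radial metrics. It is in this sense that the second statement is sharp.

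2.-- Several ideas are borrowed. H.-J.~Hein and C.~LeBrun \cite{HL} proved the positive mass theorem for asymptotically Euclidean K\"ahler manifolds by using holomorphic coordinates at infinity and a holomorphic map to the model instead of spinors. Showing that harmonic functions on a complete K\"ahler manifold are pluriharmonic by integration by parts is a classical device \cite{Gr,Li}, and the use of a bounded primitive of a K\"ahler form is familiar from M.~Gromov's work \cite{Gr}. Lemma \ref{lem:schwarz} is an easy case of the Ahlfors--Schwarz lemma for volume forms of S.-S.~Chern and S.-T.~Yau \cite{Ch,Y}. We use no result from these papers without proving it.

\smallskip

{\flushleft\it Contents of the note}. Section 1 constructs the holomorphic functions, using only the asymptotic condition. The scalar curvature enters in Section 2, where both statements are proved.

\section{The holomorphic functions and their decay}

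Set $a=\tau/2$. In this section we only assume $a>m$. On the ball, let
\[
x=1-|z|^2=\cosh^{-2}r,\qquad \theta_0=x^{-1}\sum_j\bar z_j\,dz_j ,
\]
so that the error in the asymptotic condition is $O(x^a)$ and
\begin{equation}\label{eq:model}
\omega_0=\frac{1}{2i}\,d\theta_0
=\frac i2\Big(x^{-1}\sum_j dz_j\wedge d\bar z_j+\theta_0\wedge\bar\theta_0\Big).
\end{equation}
Norms are taken with respect to $g$, which is equivalent to $g_0$ near infinity. The bracket $\la\cdot,\cdot\ra$ is the complex {\sl bilinear} extension of $g$, and $\partial$, $\db$ always refer to $J$. From \eqref{eq:model} we have $|dz_j|=O(x^{1/2})$, $|\theta_0|=O(1)$ and $g_0\leq x^{-2}g_{\mathrm{eucl}}$.

The asymptotic condition gives, for any function $f$ near infinity,
\[
|\Delta f-\Delta_{g_0}f|\leq Cx^a\big(|df|+|\nabla^{g_0}df|\big).
\]
A linear form $\ell=\sum c_jz_j$ satisfies $\nabla^{g_0}d\ell=-\theta_0\otimes d\ell-d\ell\otimes\theta_0$, $\Delta_{g_0}\ell=0$ and $\db\ell=\frac i2\,d\ell\circ(J-J_0)$. Hence, with $C$ independent of $\ell$,
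\begin{equation}\label{eq:linear}
|\db\ell|+|\Delta\ell|\leq Cx^a|d\ell|,
\qquad\text{and so}\qquad
|\db z_j|+|\Delta z_j|=O(x^{a+1/2}).
\end{equation}
The first two $g_0$-covariant derivatives of $x^s$ are $O(x^s)$. Since $\Delta_{g_0}\log x=-4m$ and $|d\log x|^2_{g_0}=4(1-x)$, we find $\Delta x^s=\big(4s(s-m)+o(1)\big)x^s$. We may thus fix $t_0>0$ so small that, on the end $E=\{x\leq t_0\}\subset M$,
\begin{equation}\label{eq:barrier}
\Delta x^s\leq -x^s\qquad\text{for } s=1 \text{ and for } s=m-\tfrac12 .
\end{equation}
For $t\leq t_0$, let $M_t$ be the compact domain $M\setminus\{x<t\}$. Its boundary has area $O(t^{-m})$, and $x^s$ lies in $L^2(E)$ when $2s>m$.

\smallskip

We shall use two standard facts.

\begin{enumerate}
\item[{\bf (a)}] {\sl If $|f|+|\Delta f|=O(x^b)$, then $|df|=O(x^b)$.} This is the interior elliptic estimate \cite[Theorem 8.32]{GT} on $g_0$-balls of radius $1$. Its constant is uniform because $g_0$ is homogeneous and $g$ is $C^1$-close to it, and $x$ varies by a bounded factor on each such ball.
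\item[{\bf (b)}] {\sl On a complete manifold, a smooth $L^2$ form $\alpha$ with $(dd^*+d^*d)\alpha=0$ is closed} (see \cite{dR}). Indeed, pairing the equation with $\chi^2\bar\alpha$ gives $\|\chi\,d\alpha\|_{L^2}\leq C\sup|d\chi|\,\|\alpha\|_{L^2}$ for every cut-off function $\chi$.
\end{enumerate}

\smallskip

Control of the Laplacian alone cannot force a function to decay faster than $x^m$. Our first lemma shows that this limitation disappears when $\db$ is controlled too. The reason is that every positive power of the modulus of a holomorphic function is subharmonic.

\begin{lemm}\label{lem:decay}
Let $b\geq1$ and let $v:E\to\CM$ be a smooth function tending to $0$ at infinity. If $|\db v|+|\Delta v|=O(x^b)$, then $|v|+|dv|=O(x^b)$.
\end{lemm}

\begin{proof}
Let $F=|v|^{1/b}$. Where $v\neq0$, put $L=\log|v|$ and $\xi=\db v/v$, so that $\partial v/v=2\partial L-\bar\xi$. Since $\la dv,dv\ra=2\la\partial v,\db v\ra$,
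\[
\Delta L=\Re\Big(\frac{\Delta v}{v}-2\la 2\partial L-\bar\xi,\xi\ra\Big)
\geq-\frac{|\Delta v|}{|v|}-4|dL|\,|\xi| .
\]
Completing the square, we obtain
\[
\Delta F=F\Big(\frac{\Delta L}{b}+\frac{|dL|^2}{b^2}\Big)
\geq-F\Big(\frac{|\Delta v|}{|v|}+4\,\frac{|\db v|^2}{|v|^2}\Big).
\]
Wherever $F\geq x$ we have $x^b/|v|=(x/F)^b\leq x/F\leq1$. At such points the hypothesis therefore gives $\Delta F\geq-C_1x$, for a fixed constant $C_1$.

Choose $B>\max(1,C_1)$ such that $F\leq Bx$ on $\partial E$. The function $F-Bx$ tends to $0$ at infinity, so if it were positive somewhere it would have a positive interior maximum. At that point $F>x$, and \eqref{eq:barrier} gives $\Delta(F-Bx)\geq(B-C_1)x>0$, which is impossible. Thus $|v|\leq(Bx)^b$, and the bound on $dv$ follows from {\bf (a)}.
\end{proof}

\begin{lemm}\label{lem:holo}
There are holomorphic functions $w_1,\dots,w_m$ on $M$ such that the differences $v_j=w_j-z_j$ satisfy $|v_j|+|dv_j|=O(x^{a+1/2})$.
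\end{lemm}

\begin{proof}
Fix $j$ and let $s=m-\frac12$. For $t<t_0$, let $u_t$ be the harmonic function on $M_t$ which equals $z_j$ on the boundary. Then $|u_t|\leq1$. By \eqref{eq:linear} we can choose $B\geq2t_0^{-s}$ such that $|\Delta z_j|\leq Bx^s$ on $E$. By \eqref{eq:barrier} and the maximum principle on $E\cap M_t$, the real and imaginary parts of $u_t-z_j$ lie between $-Bx^s$ and $Bx^s$. Along a sequence $t\to0$, the $u_t$ converge locally uniformly to a harmonic function $w_j$ on $M$, and $v_j=w_j-z_j$ is $O(x^s)$. By {\bf (a)}, so is $dv_j$.

We claim that $\alpha=\partial\bar w_j$ vanishes. As the conjugate of $\db z_j+\db v_j$, this form is $O(x^s)$, hence in $L^2$. It is harmonic, because the Hodge Laplacian of a K\"ahler metric commutes with $\partial$. By {\bf (b)} it is a closed $(1,0)$-form, and in particular it is holomorphic. The shell $E$ is simply connected, so $\alpha=dh$ on $E$ for some holomorphic function $h$.

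The Euclidean gradient of $h$ is $O(x^{s-1})$, which tends to $0$. Thus $h$ extends continuously to the unit sphere and is constant there. We take this constant to be $0$. For any $k>0$, the function $|h|e^{-kx}$ tends to $0$ at infinity. It has no positive interior maximum, since its logarithm has Laplacian $-k\Delta x>0$ wherever $h\neq0$. Hence
\[
|h|\leq e^{k(x-t_0)}\max_{\partial E}|h|\qquad\text{on }E.
\]
Letting $k\to\infty$ gives $h=0$. The holomorphic form $\alpha$ then vanishes on $E$, hence on $M$, as claimed.

So $w_j$ is holomorphic, and we have $\db v_j=-\db z_j$ and $\Delta v_j=-\Delta z_j$. The estimate now follows from \eqref{eq:linear} and Lemma \ref{lem:decay}.
\end{proof}

\section{The map to the ball and its Jacobian}

We now make the assumptions of the Theorem, so that $a>m+\frac12$, and consider the holomorphic map $w=(w_1,\dots,w_m)$.

\begin{lemm}\label{lem:map}
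The map $w$ takes its values in $\BM$. The form $\theta=w^*\theta_0$ is bounded, and $\omega'=w^*\omega_0$ satisfies $|\omega'-\omega|=o(x^m)$.
\end{lemm}

\begin{proof}
The function $|w|^2$ tends to $1$ at infinity. Its Laplacian $2\sum|dw_j|^2$ is nonnegative and not identically zero, so $|w|<1$ by the strong maximum principle. Put $y=1-|w|^2$, so that $y\theta=\sum\bar w_j\,dw_j$. Lemma \ref{lem:holo} gives
\begin{equation}\label{eq:compare}
|y-x|+|y\theta-x\theta_0|=O(x^{a+1/2})=o(x^{m+1}).
\end{equation}
It follows that $y/x=1+o(x^m)$, and then that
\[
\theta=\theta_0+o(x^m),\qquad y^{-1/2}dw_j=x^{-1/2}dz_j+o(x^m).
\]
The forms $\theta_0$ and $x^{-1/2}dz_j$ are bounded, so \eqref{eq:model} yields $\omega'=\omega_0+o(x^m)$. Finally, $\omega=\omega_0+O(x^a)$.
\end{proof}

Let $\lambda_1,\dots,\lambda_m\geq0$ be the eigenvalues of $\omega'$ with respect to $\omega$, and set
\[
T=\frac{\omega'\wedge\omega^{m-1}}{\omega^m}=\frac1m\sum_j\lambda_j,
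\qquad
D=\frac{(\omega')^m}{\omega^m}=\prod_j\lambda_j .
\]
Then $T\geq D^{1/m}$, with equality only if all the $\lambda_j$ are equal. The next lemma is the only place where the scalar curvature is used.

\begin{lemm}\label{lem:schwarz}
We have $D\leq1$ on $M$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:map}, $D$ tends to $1$ at infinity. If the statement fails, $D$ therefore attains a maximum greater than $1$. Near the maximum point $w$ is a local biholomorphism, so $\omega'$ is a K\"ahler form with Ricci form $-2(m+1)\omega'$, and
\[
i\partial\db\log D=\rho+2(m+1)\omega' .
\]
Taking the trace with respect to $\omega$, we find at that point
\[
\Delta\log D=\Scal_g+4m(m+1)T\geq4m(m+1)\big(D^{1/m}-1\big)>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma \ref{lem:schwarz}, $T\geq D^{1/m}\geq D$. Since $\omega'=\frac1{2i}d\theta$ on the whole of $M$, Stokes' formula gives
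\[
\int_{M_t}(T-D)\,\omega^m
=\frac1{2i}\int_{\partial M_t}\theta\wedge\big(\omega^{m-1}-(\omega')^{m-1}\big).
\]
The integrand on the right is $o(t^m)$ by Lemma \ref{lem:map}, and $\partial M_t$ has area $O(t^{-m})$. Letting $t\to0$, we conclude that $T=D^{1/m}=D$ everywhere.

As $m\geq2$, the continuous function $D$ can only take the values $0$ and $1$. It tends to $1$ at infinity, so $T=D=1$ and all the $\lambda_j$ equal $1$. Thus $w:M\to\CH^m$ is a holomorphic local isometry. It is a covering because $M$ is complete, and it is bijective because $\BM$ is simply connected.
\end{proof}

\begin{proof}[Proof of the sharp version]
The inequality $a>m+\frac12$, as opposed to $a>m$, served only in \eqref{eq:compare}. It is therefore enough to show that the left-hand side of \eqref{eq:compare} is $O(x^{a+1})$ whenever $a>m$.

At a point $p$ of $E$, apply \eqref{eq:linear} to $\ell=\sum\overline{z_j(p)}\,z_j$, whose differential at $p$ is $x\theta_0$. This shows that $\sum\bar z_j\db z_j$ and $\sum\bar z_j\Delta z_j$ are $O(x^{a+1})$. Let $q=\sum\bar z_jv_j$. By Lemma \ref{lem:holo} and the bound $|dz_j|=O(x^{1/2})$, both
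\begin{align*}
\db q&=\sum_j\big(v_j\,\db\bar z_j-\bar z_j\,\db z_j\big)\qquad\text{and}\\
\Delta q&=\sum_j\big(v_j\,\Delta\bar z_j+2\la d\bar z_j,dv_j\ra-\bar z_j\,\Delta z_j\big)
\end{align*}
are then $O(x^{a+1})$. Lemma \ref{lem:decay} gives $|q|+|dq|=O(x^{a+1})$, and the required estimate follows from the identities
\begin{align*}
y-x&=-2\Re q-\sum_j|v_j|^2,\\
y\theta-x\theta_0&=dq+\sum_j\big(\bar v_j\,dw_j-v_j\,d\bar z_j\big).\qedhere
\end{align*}
\end{proof}

\end{document}
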